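\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{maincor}{Corollary}
\newtheorem*{lemU}{Lemma 2}
\newtheorem*{lemshift}{Lemma 3}
\newtheorem*{lemfourier}{Lemma 4}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Character sums to smooth moduli:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Goldmakher \cite{Go} sharpened the P\'olya--Vinogradov inequality for characters whose conductor is smooth and squarefree. We give a short, self-contained proof of a stronger bound. It uses neither $L$-functions, nor the theory of pretentious characters, nor Weil's estimate for complete sums.
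\end{abstract}

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character modulo $q\ge 3$, and write
$$
S_\chi(x):=\sum_{n\le x}\chi(n).
$$
The basic estimate for this sum is the P\'olya--Vinogradov inequality\footnote{All implied constants in this paper are absolute, and $e(\theta):=e^{2\pi i\theta}$.}
$|S_\chi(x)|\ll\sqrt q\,\log q$. Under the Generalized Riemann Hypothesis, Montgomery and Vaughan \cite{MV} replaced $\log q$ by $\log\log q$, and examples of Paley \cite{Pa} show that one can go no further.

Goldmakher \cite{Go} obtained an unconditional gain when $q$ is squarefree and its largest prime factor $\PP(q)$ is small. His proof has two substantial inputs. A structure theorem of Granville and Soundararajan \cite{GS} reduces the problem to bounding a twisted $L$-function near $s=1$. That bound is supplied by an extension of the Graham--Ringrose estimate \cite{GR}, which in turn rests on Weil's Riemann Hypothesis for curves. Chang \cite[Theorem 12]{Ch} refined the second input and obtained, for every large modulus,
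$$
|S_\chi(x)|\ll\sqrt q\,(\log q)\,(\log\log\log q)^{1/2}
\left(\frac1{\log\log q}+\frac{\log\PP(q)}{\log q}\right)^{1/2}.
$$
We dispense with both inputs, and prove the following in Section \ref{final}.

\begin{mainthm}
If $q\ge3$ is squarefree and $\chi$ is a primitive character modulo $q$, then for all $x$,
$$
|S_\chi(x)|\ll\sqrt q\,(\log q)\left(\frac1{\log\log q}+\frac{\log\PP(q)}{\log q}\right).
$$
\end{mainthm}

For $q\ge16$ (the range in which $\log\log\log q$ is positive) both fractions are at most $1$, so taking roots of them cannot make them smaller. As $\log\log\log q\gg1$ in this range, we recover the main theorem of \cite{Go} in full.

\begin{maincor}[\cite{Go}, Theorem 1]
If $q\ge16$ is squarefree and has $d(q)$ divisors, and $\chi$ is primitive modulo $q$, then
$$
\frac{|S_\chi(x)|}{\sqrt q\,\log q}\ll
\left(\frac{\log\log\log q}{\log\log q}\right)^{1/2}+
\left(\frac{(\log\log\log q)^2\log\big(\PP(q)\,d(q)\big)}{\log q}\right)^{1/4}.
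$$
\end{maincor}

\noindent The separate result on powerful moduli in \cite[Theorem 2]{Go} is not treated here.

Our argument is built around the uniformity norms of Gowers \cite{Gw}. Let $G=\Z/r\Z$, and let $\E$ denote a uniform average. For $f:G\to\C$ and $u\in G$ put $\Delta_uf(x):=f(x+u)\overline{f(x)}$. For $h\in G^k$ put $\Delta_h:=\Delta_{h_1}\cdots\Delta_{h_k}$, which is the identity if $k=0$. Thus
\begin{equation}\label{cube}
\Delta_hf(x)=\prod_{I\subseteq\{1,\dots,k\}}\mathcal C^{\,k-|I|}f(x+h_I),
\qquad h_I:=\sum_{i\in I}h_i,
\end{equation}
where $\mathcal C$ is complex conjugation. For $k\ge1$ we always write $K:=2^k$, and we define
\begin{equation}\label{Udef}
U_k(f):=\E_{h\in G^k}\,\E_{x\in G}\,\Delta_hf(x)
=\E_{h\in G^{k-1}}\big|\E_{x\in G}\,\Delta_hf(x)\big|^2 .
\end{equation}
This is the $K$-th power of the Gowers norm. It is nonnegative, and does not change when $f$ is translated. In Section \ref{size} we show that it is small for characters:

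\begin{lemU}
If $\psi$ is a primitive character to a squarefree modulus $r$, then $U_k(\psi)\le r^{-1/K^4}$ for every $k\ge1$.
\end{lemU}

We apply this to the twisted sums
$$
T_\chi(t):=\sup_{\alpha\in\mathbb R}\Big|\sum_{n\le t}\chi(n)e(n\alpha)\Big| .
$$
Following Graham and Ringrose, we use Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}, shifting $n$ by multiples of the factors of $q$. We make each shift run over a complete residue system modulo one distinguished factor $r$. Then no incomplete sums remain to be estimated, and the twist costs nothing. The outcome, proved in Section \ref{shift}, is:

\begin{lemshift}
Let $k\ge2$, and let $q=rq_1\cdots q_k$ with the factors pairwise coprime and $1\le q_i\le r$. Let $\chi=\psi\chi_1\cdots\chi_k$, where $\psi$ is a character modulo $r$ and $\chi_i$ is a character modulo $q_i$. Then for all $t\ge1$,
$$
T_\chi(t)\le t\,U_k(\psi)^{1/K}+2kr^2 .
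$$
\end{lemshift}

Since this holds uniformly in $\alpha$, there is no need to locate the frequencies at which the sum might be large, which is the role played by \cite{GS} in \cite{Go}. We can return to $S_\chi(x)$ by P\'olya's classical Fourier argument, which we recall in Section \ref{fourier}:

\begin{lemfourier}
If $\chi$ is a primitive character to an odd modulus $q\ge3$, then for all $x$,
$$
|S_\chi(x)|\le\sqrt q\left(1+2\int_1^q\frac{T_\chi(t)}{t^2}\,dt\right).
$$
\end{lemfourier}

Twisted sums to smooth moduli have been estimated before, by Chang \cite[Theorem 4]{Ch} and by Cochrane, Granville and Zheng \cite{CGZ}, and Theorem 1 could also be deduced from Chang's estimate and Lemma 4. Those works are more general than ours, but their proofs are longer and depend on Weil's theorem. A recent preprint \cite{OA} announces that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. Such a half-plane should allow the argument of \cite{MV} to run unconditionally, but it is a far deeper statement than Theorem 1, and we make no use of it. Our contribution is the elementary proof. Beyond the Chinese remainder theorem and standard inequalities, it quotes only the basic properties of Gauss sums.

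\section{The size of $U_k(\psi)$}\label{size}

Until the last paragraph of this section, $\psi$ is a nonprincipal character modulo a prime $p$. We abbreviate
$$
c(h):=\E_{x\in\F_p}\Delta_h\psi(x)\quad(h\in\F_p^{k-1}),
\qquad U:=U_k(\psi)=\E_h|c(h)|^2 .
$$
Weil's theorem would give $U\ll K/\sqrt p$ (compare \cite{BNS,FKM}). We can afford a much weaker exponent, and we reach it through two short estimates, one suited to large primes and one to small primes. Both use the following union bound:
\begin{equation}\label{degenerate}
\#\{h\in\F_p^k:\ h_I=0\text{ for some }I\neq\emptyset\}\le\frac Kp\cdot p^k .
\end{equation}

The first estimate compares a high power of $U$ with an average over all polynomials of a given degree. This is in the spirit of the methods of Mordell \cite{Mo} and Davenport \cite{Da1}, which predate Weil's work.

\begin{prop}\label{large}
We have $U\le Kp^{-1/K}$.
\end{prop}

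\begin{proof}
For $a\in\F_p^K$ let $g_a(X):=(X+a_1)\cdots(X+a_K)$. Since $\psi$ is completely multiplicative,
$$
\Delta_h(\psi\circ g_a)(x)=\prod_{j=1}^K\Delta_h\psi(x+a_j),
$$
and so $c(h)^K=\E_a\E_x\Delta_h(\psi\circ g_a)(x)$ for $h\in\F_p^{k-1}$. The inequalities of Jensen and Cauchy--Schwarz now give
\begin{equation}\label{moment}
U^K\le\E_h|c(h)|^{2K}\le\E_a\,U_k(\psi\circ g_a)\le K!\ \E_g\,U_k(\psi\circ g),
\end{equation}
where $g$ runs over all $p^K$ monic polynomials of degree $K$ in $\F_p[X]$. The last step holds because $U_k\ge0$ and each $g$ equals $g_a$ for at most $K!$ of the $p^K$ tuples $a$.

Fix $x\in\F_p$, and fix $h\in\F_p^k$ with $h_I\ne0$ for all $I\ne\emptyset$. Then $x$ differs from each of the other $K-1$ points $x+h_I$. By Lagrange interpolation, the values of a random $g$ at $K$ or fewer distinct points are independent and uniform in $\F_p$. Hence, in the product (\ref{cube}) for $\Delta_h(\psi\circ g)(x)$, the factor with $I=\emptyset$ has mean zero and is independent of the rest. It follows that $\E_g\,\Delta_h(\psi\circ g)(x)=0$.

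By (\ref{degenerate}), the remaining $h$ contribute at most $K/p$ to $\E_g\,U_k(\psi\circ g)$. Thus (\ref{moment}) yields $U^K\le K!\,K/p\le K^K/p$.
\end{proof}

The second estimate uses the product (\ref{cube}) with one vertex removed, a device familiar from low-degree testing \cite{AKKLR}. For a character this product has mean zero, whereas it would be nearly constant if $U$ were close to $1$.

\begin{prop}\label{small}
We have $U\le1-\dfrac1{2K}$.
\end{prop}

\begin{proof}
For $h\in\F_p^k$ set
$$
A(h):=\prod_{\emptyset\ne I\subseteq\{1,\dots,k\}}\mathcal C^{\,k-|I|}\psi(h_I).
$$
By (\ref{degenerate}), $\E|A|^2\ge1-K/p$. The numbers of conjugated and unconjugated factors differ by one, so $A(\lambda h)=\psi(\lambda)^{\pm1}A(h)$ for $\lambda\in\F_p^\times$, with the sign depending only on $k$. Choosing $\lambda$ with $\psi(\lambda)\ne1$ shows that $\E A=0$.

Write $A(h)=\sum_{\xi\in\F_p^k}\widehat A(\xi)e(\xi\cdot h/p)$. Averaging over $h_i$ retains exactly the terms with $\xi_i=0$, so by Parseval's identity
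$$
V_i:=\E|A|^2-\E\big|\E_{h_i}A\big|^2=\sum_{\xi:\ \xi_i\ne0}|\widehat A(\xi)|^2 .
$$
As $\widehat A(0)=0$, we obtain $\E|A|^2\le V_1+\dots+V_k$. (This is the Efron--Stein inequality \cite{ES}.)

Let $h'\in\F_p^{k-1}$ be $h$ with the coordinate $h_i$ deleted. By (\ref{cube}), the factors of $A(h)$ with $i\in I$ multiply to $\Delta_{h'}\psi(h_i)$. The others multiply to a function $B(h')$ with $|B|\le1$. Therefore
$$
V_i=\E_{h'}\,|B(h')|^2\Big(\E_{h_i}|\Delta_{h'}\psi(h_i)|^2-|c(h')|^2\Big)
\le\E_{h'}\big(1-|c(h')|^2\big)=1-U .
$$
We have shown that $1\le k(1-U)+K/p$. Finally, $\Delta_h\psi(0)=0$ for every $h$, so (\ref{Udef}) gives $1/p\le1-U$. Hence $1\le(k+K)(1-U)\le2K(1-U)$.
\end{proof}

It remains to multiply together the savings from the individual primes. The same use of multiplicativity underlies the XOR lemmas of Viola and Wigderson \cite{VW}.

\begin{proof}[Proof of Lemma 2]
By the Chinese remainder theorem, $\psi=\prod_{p\mid r}\psi_p$ with each $\psi_p$ a nonprincipal character modulo $p$, and $U_k(\psi)=\prod_{p\mid r}U_k(\psi_p)$. We may therefore assume that $r=p$ is prime.

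If $\log p\ge K^2$, then $K\le e^{K/2}\le p^{1/(2K)}$, and Proposition \ref{large} gives $U\le p^{-1/(2K)}$. If $\log p<K^2$, then Proposition \ref{small} gives $U\le e^{-1/(2K)}\le p^{-1/(2K^3)}$. Since $K\ge2$, in both cases $U\le p^{-1/K^4}$.
\end{proof}

\section{Proof of Lemma 3}\label{shift}

Let $G=\Z/r\Z$. We need a standard form of the Cauchy--Schwarz inequality, which goes back to Babai, Nisan and Szegedy \cite{BNS}.

\begin{lem}\label{box}
Let $k\ge1$ and $f:G\to\C$. Suppose that $b_1,\dots,b_k:G^k\to\C$ satisfy $|b_i|\le1$, and that $b_i(y)$ does not depend on $y_i$. Then
$$
\Big|\E_{y\in G^k}\,f(y_1+\dots+y_k)\prod_{i=1}^kb_i(y)\Big|\le U_k(f)^{1/K}.
$$
\end{lem}

\begin{proof}
Call the left side $\Lambda$. If $k=1$, then $b_1$ is constant and $\Lambda\le|\E f|=U_1(f)^{1/2}$. For $k\ge2$, write $y'=(y_1,\dots,y_{k-1})$ and $s=y_1+\dots+y_{k-1}$. Cauchy--Schwarz in $y'$ removes $b_k$ and gives
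$$
\Lambda^2\le\E_{u,v\in G}\ \E_{y'}\,\Delta_{u-v}f(s+v)\prod_{i<k}b_i(y',u)\overline{b_i(y',v)} .
$$
By induction and translation invariance, the average over $y'$ has modulus at most $U_{k-1}(\Delta_{u-v}f)^{2/K}$. By concavity,
\[
\Lambda^2\le\big(\E_{u,v}\,U_{k-1}(\Delta_{u-v}f)\big)^{2/K}=U_k(f)^{2/K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma 3]
Fix $\alpha$ and put $F(n):=\chi(n)e(n\alpha)$. For $y\in G^k$, let $m_i=m_i(y_i)$ be the unique integer with
$$
0\le m_i<rq_i,\qquad m_i\equiv y_i\pmod r,\qquad m_i\equiv0\pmod{q_i},
$$
and let $m=m(y):=m_1+\dots+m_k<kr^2$. Replacing $F(n)$ by $F(n+m)$ changes $\sum_{n\le t}F(n)$ by at most $2m$. Averaging over $y$, we find
\begin{equation}\label{averaged}
\Big|\sum_{n\le t}F(n)\Big|\le\sum_{n\le t}\big|\E_y\,F(n+m(y))\big|+2kr^2 .
\end{equation}
For fixed $n$ we have
$$
F(n+m)=\psi(n+y_1+\dots+y_k)\cdot e\big((n+m-m_1)\alpha\big)\cdot e(m_1\alpha)\cdot\prod_{i=1}^k\chi_i(n+m-m_i).
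$$
Here $\chi_i(n+m-m_i)$ does not depend on $y_i$. The first exponential does not depend on $y_1$, and the second does not depend on $y_2$, so we may absorb them into the factors with $i=1$ and $i=2$. Lemma \ref{box}, applied to $f=\psi(n+\cdot)$, then bounds each term of the sum on the right of (\ref{averaged}) by $U_k(\psi)^{1/K}$.
\end{proof}

\section{Proof of Lemma 4}\label{fourier}

As $\chi$ is primitive, the Gauss sum $\tau(\overline\chi)=\sum_{a\bmod q}\overline\chi(a)e(a/q)$ has modulus $\sqrt q$, and for every integer $n$,
$$
\tau(\overline\chi)\,\chi(n)=\sum_{0<|a|<q/2}\overline\chi(a)\,e(an/q)
$$
(see \cite[Chapter 9]{Da2}). We may take $x$ to be a positive integer. Summing over $1\le n\le x$ gives
$$
\tau(\overline\chi)\,S_\chi(x)=\sum_{0<|a|<q/2}\overline\chi(a)\,
\frac{e\big(\frac{a(2x+1)}{2q}\big)-e\big(\frac a{2q}\big)}{2i\sin(\pi a/q)} .
$$
Put $w(t):=1/\sin(\pi t/q)$. Separating the two exponentials and the two signs of $a$, and conjugating, we get
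$$
\sqrt q\,|S_\chi(x)|\le2\sup_\alpha\Big|\sum_{1\le a<q/2}\chi(a)e(a\alpha)w(a)\Big| .
$$
For $0<t\le q/2$ we have $\sin(\pi t/q)\ge2t/q$, and hence $|w'(t)|\le q/t^2$. Also $w(q/2)=1$. By partial summation the supremum is at most
$$
T_\chi(q/2)+q\int_1^{q/2}\frac{T_\chi(t)}{t^2}\,dt .
$$
Since $T_\chi(q/2)\le q/2$, this proves Lemma 4.\qed

\section{Bounds on long character sums}\label{final}

All that is left is to cut $q$ into about $\frac1{10}\log\log q$ factors of similar size.

\begin{proof}[Proof of Theorem 1]
The modulus $q$ is odd, since it is squarefree and there is no primitive character modulo $2$. In view of the trivial bound $|S_\chi(x)|\le q$, we may assume that $q$ is so large that
$$
k:=\Big\lfloor\tfrac1{10}\log\log q\Big\rfloor\ge2 .
$$
Note that $K^6\le(\log q)^{0.6\log2}\le\sqrt{\log q}$.

Deal the prime factors of $q$, in decreasing order, cyclically into $k+1$ piles. Let $r,q_1,\dots,q_k$ be the products of the piles, an empty pile having product $1$. Comparing each prime with the one dealt just before it, we see that $r\ge q_1\ge\dots\ge q_k\ge r/\PP(q)$. Consequently
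\begin{equation}\label{rsize}
q^{1/(k+1)}\le r\le\PP(q)\,q^{1/(k+1)} .
\end{equation}
Factor $\chi=\psi\chi_1\cdots\chi_k$ accordingly. The character $\psi$ is primitive modulo $r$, so Lemma 2, (\ref{rsize}) and the inequality $k+1\le K$ give
$$
\delta:=U_k(\psi)^{1/K}\le r^{-1/K^5}\le q^{-1/K^6}\le e^{-\sqrt{\log q}} .
$$

Put $Y:=2kr^2$. We use the trivial bound $T_\chi(t)\le t$ for $t\le Y$, and the bound $T_\chi(t)\le\delta t+Y$ of Lemma 3 for $t>Y$. Together with (\ref{rsize}), these give
$$
\int_1^q\frac{T_\chi(t)}{t^2}\,dt\le\log Y+\delta\log q+1
\ll\log\PP(q)+\frac{\log q}{\log\log q}.
$$
An appeal to Lemma 4 finishes the proof.
\end{proof}

\end{document}
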